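\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.e.d.}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Projectability and Integrability of Transversal Twistor
Structures: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]{{\it Mathematics Subject
Classification} 53C12, 53C28, 53B10.\newline\indent{\it Key words and
phrases}: Bott connections, twistor spaces, transversally projective
foliations.}}
\begin{center}\begin{minipage}{12cm}
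A{\footnotesize BSTRACT. A Bott connection of a foliation of even
codimension induces two transversal almost complex structures $\I_1,\I_2$
on the twistor space of the foliation. We give a short proof of Vaisman's
theorem on their projectability and integrability. In a foliated chart, a
Bott connection is a family of linear connections on one slice, and
projectability means that the twistor structure is constant along the
family. The tensor algebra is reduced to one division lemma, which follows
from Cramer's rule. The proof also shows that $\I_2$ can be made
projectable only if there is a projectable connection, and it corrects the
curvature condition in codimension four.}
\end{minipage}\end{center}

\noindent
A linear connection on an even-dimensional manifold produces two almost
complex structures on the bundle of the complex structures of the tangent
spaces \cite{OR,CGR}. Vaisman \cite{V} carried this construction over to
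the normal bundle of a foliation $\F$ of codimension $2q$, where a Bott
connection produces two transversal structures $\I_1,\I_2$. His main result
is the following. The structure $\I_1$ can be made projectable exactly when
$\F$ is transversally projective. For $\I_2$ one needs, in addition, the
vanishing of a cohomology class, and a connection which makes $\I_2$
projectable does the same for $\I_1$. The structure $\I_2$ is never
integrable. A projectable $\I_1$ is always integrable if $q=1$; if
$q\geq2$, its integrability amounts to a torsion condition together with
the flatness of the projective structure.

We prove this result together with the curvature criteria behind it, that
is, Theorems 3.1, 4.2, 4.3, 5.1 and 5.2 of \cite{V}. They are
Theorems~\ref{proj}, \ref{ex1}, \ref{ex2} and \ref{int} below. One
correction is necessary: the curvature conditions printed in \cite{V} for
$q=2$ fail for the round $4$-sphere, whose twistor structure is integrable.
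We show that the condition given there for $q\geq3$ is the right one for
$q=2$ as well (Remark~\ref{four}).

The proof rests on two observations. The first is that, in a foliated
chart, projectability is just the comparison of two linear connections on
the same slice. The local connections of the projective structure are then
obtained by freezing the leaf coordinates. The second is that every tensor
we have to identify preserves a large family of subspaces. Its values are
therefore linear combinations of its arguments, the coefficients are
polynomials, and their degrees dictate the answer.

The proof in \cite{V} uses moving frames, a projectability test for
Pfaffian systems, the leafwise Poincar\'e lemma, and separate curvature
computations for $q=2$ and $q\geq3$. For manifolds, Burstall and Rawnsley
\cite{BR} proved the projective invariance of $\I_1$ and the integrability
theorem by combining the Nijenhuis tensor computed in \cite{OR} with highest
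weight decompositions of the spaces of connections, torsions and
curvatures. None of these tools is needed here. We do use several known
ideas. The passage from the preservation of subspaces to the span of the
arguments occurs in \cite{V}, and our division lemma is an elementary case
of the de Rham--Saito lemma \cite{Sa}. Proposition~\ref{crit} is the
criterion of \cite{OR}; see also \cite{Pa,CGR}. The local description of
the twistor space is used for Riemannian foliations in \cite{V,MW}.
Finally, Weyl's flatness theorem \cite{We}, which \cite{V} quotes, is
proven for completeness by means of Cartan's projective connection, much as
in \cite{BR}. Apart from the basic properties of connections, the only
theorem which we quote is that of Newlander and Nirenberg.

\section{Preliminaries on foliations}
Everything is smooth. Let $\F$ be a foliation of codimension $n=2q\geq2$ of
a manifold $M$, with tangent bundle $F$, normal bundle $N=TM/F$ and
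projection $\pi:TM\to N$. Covariant tensors on $N$ are also regarded as
tensors on $TM$. A {\em Bott connection} is a connection $\nabla$ on $N$
such that $\nabla_Y\pi X=\pi[Y,X]$ for $Y\in\Gamma F$ \cite{Mo}. Its torsion
and curvature are
\[
T(X,Y)=\nabla_X\pi Y-\nabla_Y\pi X-\pi[X,Y],\qquad
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\]
The torsion, like the difference of two Bott connections, is a section of
$N^*\otimes N^*\otimes N$, and the {\em symmetric part}
$\nabla^s=\nabla-\frac12T$ is a torsionless Bott connection. For
$\lambda\in N^*$ we put
\begin{gather*}
(\lambda\otimes\Id)(X,Z)=\lambda(X)Z,\qquad
(\Id\otimes\lambda)(X,Z)=\lambda(Z)X,\\
\lambda\odot\Id=\lambda\otimes\Id+\Id\otimes\lambda,\qquad
\lambda\wedge\Id=\lambda\otimes\Id-\Id\otimes\lambda.
\end{gather*}
The normalized trace $\tau(T)(X)=\frac1{n-1}\tr T(X,\cdot)$ satisfies
\begin{equation}\label{tau}
\tau(\lambda\wedge\Id)=\lambda.
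\end{equation}

A {\em chart} will be a foliated chart $U\times L$, where $U$ and $L$ are
balls and the plaques are the sets $\{x\}\times L$. There, $N$ is the
pullback of $TU$, and the Bott condition says that the sections pulled back
from $U$ are parallel along $L$. Thus {\em a Bott connection in a chart is
the same thing as a family $\nabla^y$, $y\in L$, of linear connections on
$U$}, namely its restrictions to the slices $U\times\{y\}$. It is {\em
projectable} if, in every chart, $\nabla^y$ does not depend on $y$. On
vectors tangent to a slice, $T$ and $R$ are the torsion and curvature of
$\nabla^y$. Evaluation on coordinate fields gives $R(F,F)=0$ and
\begin{equation}\label{mixed}
R(X,Y)Z=-(\partial_Y\nabla^y)(X,Z)\qquad(X\in TM,\ Y\in F,\ Z\in N),
\end{equation}
where $\partial_Y\nabla^y$ is the tensor obtained by differentiating the
Christoffel symbols with respect to $y$.

Two torsionless Bott connections are {\em projectively related} if they
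differ by $\phi\odot\Id$ for some $\phi\in\Gamma N^*$. A {\em transversal
projective structure} is given by an open covering $\{W_i\}$ of $M$ and
projectable torsionless connections $\nabla^i$ on $N|_{W_i}$ such that
$\nabla^j-\nabla^i=\phi_{ij}\odot\Id$ on the overlaps. Two such systems
give the same structure if their union is again such a system. The
structure is {\em flat} if the $\nabla^i$ can be chosen with zero
curvature. A torsionless Bott connection {\em belongs} to the structure if
it is projectively related to every $\nabla^i$. The forms $\phi_{ij}$ are
projectable and define \v Cech classes
\[
[\phi]\in H^1(M,\underline{N^*}),\qquad
[\phi\wedge\Id]\in H^1(M,\underline{\wedge^2N^*\otimes N}),
\]
where underlining denotes the sheaf of projectable sections. The second one
is the {\em normal complementary class} of \cite{V}.

\section{The twistor space and a division lemma}
Let $V$ be a real vector space of dimension $2q$, with complexification
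$V^c$. Call a complex subspace $S\subset V^c$ {\em admissible} if
$V^c=S\oplus\bar S$. The admissible subspaces are the
$(-\sqrt{-1})$-eigenspaces of the complex structures of $V$, and they form
an open set in the Grassmannian of complex $q$-planes. The {\em transversal
twistor space} $Q:\Z(\F)\to M$ is the bundle of the admissible subspaces of
$N^c$. Over a chart it is $\Z(U)\times L$, where $\Z(U)$ is the twistor
space of $U$ foliated by points. The sets $\{z\}\times L$ are the plaques
of the lifted foliation $\hat\F$.

We write $S$ also for the tautological subbundle of $Q^*N^c$, we pull
$\nabla$ back to $Q^*N^c$, and we put $\vartheta=\pi\circ Q_*$. A complex
tangent vector $\xi$ of $\Z(\F)$ {\em preserves} $S$ if $\nabla_\xi s\in S$
for all local sections $s$ of $S$, and similarly for $\bar S$. Horizontal
vectors preserve both $S$ and $\bar S$. A vertical vector preserves $S$ iff
it is of type $(0,1)$ on the Grassmannian, and it preserves $\bar S$ iff it
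is of type $(1,0)$. Define
\[
\C_1=\{\xi:\vartheta\xi\in S,\ \xi\text{ preserves }S\},\qquad
\C_2=\{\xi:\vartheta\xi\in S,\ \xi\text{ preserves }\bar S\}.
\]
These are the distributions defined in moving frames by
\cite[(3.1$'$), (3.2$'$)]{V}. Their ranks do not depend on $\nabla$, and
$\vartheta$ maps each of them onto $S$. They contain $T^c\hat\F$, and their
quotients by $T^c\hat\F$ are, by definition, the $(-\sqrt{-1})$-eigenbundles
of the transversal almost complex structures $\I_1,\I_2$.

In particular, a linear connection $D$ on $U$ gives distributions $\C_a(D)$
and almost complex structures $\I_a(D)$ on $\Z(U)$, $a=1,2$. Over a chart,
the definitions give
\begin{equation}\label{slice}
\C_a|_{(z,y)}=\C_a(\nabla^y)|_z\oplus T^c_yL.
\end{equation}
Hence {\em $\I_a$ is projectable iff, in every chart, $\I_a(\nabla^y)$ does
not depend on $y$.} The structure $\I_a$ is {\em integrable} if it is
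projectable and these local projections are complex structures. By the
Newlander--Nirenberg theorem \cite{NN}, the last condition holds iff the
distributions $\C_a(\nabla^y)$ are involutive.

\begin{lemma}\label{div}
Let $1\leq k\leq q$, and let $f:V^k\to V$ be a polynomial map whose
complexification sends $S^k$ into $S$ for every admissible $S$. Then
\[
f(v_1,\dots,v_k)=\sum_{i=1}^k a_i(v_1,\dots,v_k)\,v_i
\]
for unique real polynomials $a_i$. If $f$ is homogeneous of degree $d_j$ in
$v_j$, then $a_i$ is homogeneous of degree $d_j-\delta_{ij}$ in $v_j$.
\end{lemma}
\begin{proof}
The polynomial $f(v_1,\dots,v_k)\wedge v_1\wedge\dots\wedge v_q$ vanishes
on the nonempty open set of the bases of admissible subspaces, hence
identically. If $f(v_1,\dots,v_k),v_1,\dots,v_k$ were independent, we could
choose $v_{k+1},\dots,v_q$ so as to make it nonzero. Therefore, for
independent $v_1,\dots,v_k\in V$, the formula holds with unique numbers
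$a_i$.

Fix a basis of $V$. For a set $H$ of $k$ coordinate indices, let $\Delta_H$
be the corresponding minor of the matrix $(v_1,\dots,v_k)$. By Cramer's
rule, $a_i$ is a rational function whose reduced denominator divides every
$\Delta_H$. A divisor of $\Delta_H$ involves only coordinates with indices
in $H$, and each index is omitted by some $H$ because $k<2q$. So the
denominator is constant. The degrees follow from uniqueness.
\end{proof}

\section{The projectability conditions}
\begin{proposition}\label{comp}
Let $D$ and $D+A$ be linear connections on $U$. They have the same
structure $\I_1$ iff $A=\lambda\otimes\Id+\Id\otimes\mu$ for some $1$-forms
$\lambda,\mu$. They have the same structure $\I_2$ iff
$A=\lambda\otimes\Id$.
\end{proposition}
\begin{proof}
The change of connection adds $A(\vartheta\xi,s)$ to $D_\xi s$. Since
$\vartheta(\C_a)=S$, the structure $\I_1$ is unchanged iff
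$A(S,S)\subset S$ for all admissible $S$, and $\I_2$ is unchanged iff
$A(S,\bar S)\subset\bar S$ for all admissible $S$. The stated conditions
are therefore sufficient.

Suppose that $A(S,S)\subset S$. If $q\geq2$, Lemma~\ref{div} with $k=2$
gives $A(u,v)=\mu(v)u+\lambda(u)v$ with $\lambda,\mu$ linear. If $q=1$, the
lemma applied to $A(v,v)$ shows that the symmetric part of $A$ is
$\phi\odot\Id$. The skew part is $\alpha\wedge\Id$, since in dimension $2$
the injection $\alpha\mapsto\alpha\wedge\Id$ is onto
$\wedge^2V^*\otimes V$.

Suppose that $A(S,\bar S)\subset\bar S$, or equivalently
$A(\bar S,S)\subset S$. Then
$A(\bar v_1,v_1)\wedge v_1\wedge\dots\wedge v_q=0$ on a nonempty open set
of complex $q$-tuples. A polynomial in $v,\bar v$ which vanishes on such a
set has zero coefficients, so we may replace $\bar v_1$ by any real vector
$u$. Thus $A(u,\cdot)$ preserves every admissible $S$, and the lemma with
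$k=1$ gives $A(u,v)=\lambda(u)v$.
\end{proof}

\begin{theorem}\label{proj}
The structure $\I_1$ of a Bott connection is projectable iff there are
$\lambda,\mu\in\Gamma(N^*\otimes F^*)$ such that
\begin{equation}\label{RF}
R(X,Y)Z=\lambda(X,Y)Z+\mu(Z,Y)\pi X\qquad(X\in TM,\ Y\in F,\ Z\in N).
\end{equation}
The structure $\I_2$ is projectable iff \eqref{RF} holds with $\mu=0$, and
then $\I_1$ is projectable too.
\end{theorem}
\begin{proof}
In each chart fix $y_0\in L$. By \eqref{slice} and Proposition~\ref{comp},
$\I_1$ is projectable iff
\begin{equation}\label{freeze}
\nabla^y-\nabla^{y_0}=\lambda^y\otimes\Id+\Id\otimes\mu^y\qquad(y\in L),
\end{equation}
and $\I_2$ is projectable iff this holds with $\mu^y=0$. At a point of $U$,
either condition says that $\nabla^y-\nabla^{y_0}$ stays in a fixed linear
space of tensors. As $L$ is connected, this happens iff all the derivatives
$\partial_Y\nabla^y$ lie in that space. Now use \eqref{mixed}.
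\end{proof}

The two traces of \eqref{RF}, in $Z$ and in $X$, are $n\lambda+\mu$ and
$\lambda+n\mu$, so they determine the coefficients. If $q=1$, the part of
\eqref{RF} which is skew in $X,Z$ imposes no restriction. The condition
then reads $R(X,Y)\pi X=\nu(X,Y)\pi X$ with $\nu=\lambda+\mu$, as in
\cite{V}.

\section{Existence of connections with projectable structures}
\begin{theorem}\label{ex1}
If a Bott connection $\nabla$ has a projectable structure $\I_1$, then
$\nabla^s$ belongs to a unique transversal projective structure.
Conversely, every transversal projective structure has torsionless Bott
connections which belong to it, and all of them have the same, projectable,
structure $\I_1$. In particular, $\I_1$ can be made projectable iff $\F$ is
transversally projective, and then a torsionless connection suffices.
\end{theorem}
\begin{proof}
The symmetric part of \eqref{freeze} is
$(\nabla^y)^s-(\nabla^{y_0})^s=\frac12(\lambda^y+\mu^y)\odot\Id$. Thus, in
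each chart, $\nabla^s$ is projectively related to the projectable
connection given by the constant family $(\nabla^{y_0})^s$. Local
connections which are projectively related to $\nabla^s$ are projectively
related to one another. This gives the structure and its uniqueness.

Conversely, given $\{W_i,\nabla^i\}$, take a subordinate partition of unity
$\{\rho_i\}$. The connection $\sum\rho_i\nabla^i$ differs from $\nabla^j$
by $(\sum_i\rho_i\phi_{ji})\odot\Id$, so it belongs to the structure. By
Proposition~\ref{comp} and \eqref{slice}, every connection which belongs to
the structure has, over $W_i$, the same $\I_1$ as the projectable
connection $\nabla^i$.
\end{proof}

\begin{theorem}\label{ex2}
The following are equivalent: i) some Bott connection has a projectable
structure $\I_2$; ii) $N$ has a projectable connection; iii) $\F$ has a
transversal projective structure whose normal complementary class is zero.
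\end{theorem}
\begin{proof}
Clearly ii) implies i). It also implies iii), since the symmetric part of a
projectable connection defines a structure with $\phi_{ij}=0$.

Assume i). Adding $\lambda\otimes\Id$ to a connection adds
$\lambda\wedge\Id$ to its torsion. By \eqref{tau}, this leaves
$\nabla-\tau(T)\otimes\Id$ unchanged. Hence \eqref{freeze}, with $\mu^y=0$,
shows that $\nabla-\tau(T)\otimes\Id$ is projectable.

Assume iii). The sheaf morphism $\tau$ sends $[\phi\wedge\Id]$ to $[\phi]$,
so $[\phi]=0$. After refining the covering we have
$\phi_{ij}=\psi_i-\psi_j$ with projectable $\psi_i$, and the connections
$\nabla^i+\psi_i\odot\Id$ glue to a projectable connection.
\end{proof}

\section{Integrability}
\begin{proposition}\label{crit}
Let $D$ be a linear connection on $U$, with torsion $T$ and curvature $R$.
Then $\I_2(D)$ is not integrable, and $\I_1(D)$ is integrable iff, for all
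admissible $S$,
\begin{equation}\label{SS}
T(S,S)\subset S,\qquad R(S,S)S\subset S.
\end{equation}
\end{proposition}
\begin{proof}
For complex vector fields $\xi,\eta$ on $\Z(U)$ and a section $s$ of $S$,
the pullbacks of the definitions of $T$ and $R$ are
\begin{align*}
\vartheta[\xi,\eta]&=D_\xi(\vartheta\eta)-D_\eta(\vartheta\xi)
-T(\vartheta\xi,\vartheta\eta),\\
D_{[\xi,\eta]}s&=[D_\xi,D_\eta]s-R(\vartheta\xi,\vartheta\eta)s.
\end{align*}
If $\xi,\eta$ are in $\C_1$, all the terms on the right which do not
contain $T$ or $R$ lie in $S$. Since $\vartheta(\C_1)=S$, the involutivity
of $\C_1$ is \eqref{SS}.

Now let $\xi\neq0$ be vertical of type $(1,0)$, so that $\xi$ is in $\C_2$
and $D_\xi s\notin S$ for some section $s$ of $S$. The horizontal lift
$\eta$ of $s$ is in $\C_2$, but $\vartheta[\xi,\eta]=D_\xi s\notin S$.
\end{proof}

For a bilinear form $\beta$, put $\gamma_\beta(X,Y)=\beta(X,Y)-\beta(Y,X)$
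and
\[
R_\beta(X,Y)Z=\beta(X,Z)Y-\beta(Y,Z)X+\gamma_\beta(X,Y)Z.
\]
The cyclic sum of $R_\beta$ is zero. The next lemma is Weyl's theorem in
the dimensions which concern us.

\begin{lemma}\label{weyl}
If $n\geq4$, a torsionless connection $D$ on $U$ with curvature $R_\beta$
is, locally, projectively related to a flat connection.
\end{lemma}
\begin{proof}
On $TU\oplus\mathbb Re$ define a connection by $\tilde D_Xe=X$ and
$\tilde D_XZ=D_XZ+\beta(X,Z)e$. With $\gamma=\gamma_\beta$, its curvature
is
\[
K(X,Y)e=\gamma(X,Y)e,\qquad K(X,Y)Z=\gamma(X,Y)Z+C(X,Y,Z)e
\]
for some tensor $C$. Apply the Bianchi identity $d^{\tilde D}K=0$ to $Z$
and take the $TU$-component:
\[
d\gamma(X_1,X_2,X_3)Z+\sum_{\rm cycl}C(X_2,X_3,Z)X_1=0.
\]
Independent quadruples $(X_1,X_2,X_3,Z)$ are dense, so $C=0$ and
$d\gamma=0$. Locally $\gamma=d\sigma$, and $\tilde D-\sigma\otimes\Id$ is
flat. Hence, near any point, there is a $\tilde D$-parallel field of
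hyperplanes $\{Z+\phi(Z)e\}$ transversal to $e$. On this subbundle,
identified with $TU$, the induced connection is $D+\Id\otimes\phi$. On the
quotient line bundle, the connection form with respect to $e$ is $-\phi$.
Both have curvature $\gamma\,\Id$. Therefore $d\phi=-\gamma$, and
$D+\Id\otimes\phi+\phi\otimes\Id$ is flat.
\end{proof}

\begin{theorem}\label{int}
The structure $\I_2$ of a Bott connection $\nabla$ is never integrable.
Suppose that $\I_1$ is projectable. If $q=1$, then $\I_1$ is integrable. If
$q\geq2$, the following are equivalent:

i) $\I_1$ is integrable;

ii) $T=\alpha\wedge\Id$ for some $\alpha\in\Gamma N^*$, and there are
$\beta\in\Gamma(T^*M\otimes N^*)$ and a $2$-form $\gamma$ on $M$ such that,
for $X,Y\in TM$ and $Z\in N$,
\begin{equation}\label{curv}
R(X,Y)Z=\beta(X,Z)\pi Y-\beta(Y,Z)\pi X+\gamma(X,Y)Z;
\end{equation}

iii) $T=\alpha\wedge\Id$ for some $\alpha\in\Gamma N^*$, and the
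transversal projective structure to which $\nabla^s$ belongs is flat.

\noindent If $T=0$, then $\gamma=\gamma_\beta$ in ii).
\end{theorem}
\begin{proof}
Proposition~\ref{crit} settles the case of $\I_2$. It also settles $q=1$,
where $S$ is a line and \eqref{SS} is automatic. Let $q\geq2$.

If i) holds, then \eqref{SS} holds on every slice. Lemma~\ref{div} with
$k=2$ and the skew symmetry of $T$ give $T=\alpha\wedge\Id$, where
$\alpha=\tau(T)$. So each of the three conditions implies this formula. The
connection $\nabla-\alpha\otimes\Id$ is then torsionless, has the same
$\I_1$ as $\nabla$, has the curvature $R-d\alpha\,\Id$, and differs from
$\nabla^s$ by $-\frac12\alpha\odot\Id$. We may therefore assume that $T=0$.

Condition ii) visibly implies \eqref{SS}, hence i). Under iii), $\I_1$ is
locally the structure of a flat torsionless connection
(Theorem~\ref{ex1}), which satisfies \eqref{SS}. So iii) implies i) as
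well.

Assume i), and work first on a slice. Lemma~\ref{div} gives
$R(u,v)v=a(v)u+b(u,v)v$, with $a$ quadratic and $b$ bilinear. Taking $u=v$
we find $a(v)=-b(v,v)$. For
\[
\beta(u,v)=\tfrac13\bigl(2b(u,v)+b(v,u)\bigr)
\]
we then have $R_\beta(u,v)v=b(u,v)v-b(v,v)u=R(u,v)v$. Thus $R-R_\beta$ is
alternating in its three arguments. Its cyclic sum is zero by the first
Bianchi identity, so $R=R_\beta$ on the slice. Lemma~\ref{weyl}, applied to
$\nabla^{y_0}$, now gives iii).

To obtain ii), it remains to include the arguments in $F$. Since $T=0$, the
tensor \eqref{mixed} is symmetric in $X,Z$, so $\lambda=\mu$ in \eqref{RF}.
If we put $\beta(Y,Z)=-\lambda(Z,Y)$ for $Y\in F$, then \eqref{RF} and
$R(F,F)=0$ are the remaining cases of \eqref{curv}, with
$\gamma=\gamma_\beta$. Finally, the right hand side of \eqref{curv} is an
injective linear function of $(\beta,\gamma)$, as one sees by choosing
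$\pi Y$ outside the span of $\pi X$ and $Z$. Hence $\beta$ and $\gamma$ are
unique, globally defined and smooth.
\end{proof}

\begin{remark}
The coefficients of \eqref{curv} are given by traces. For $Y\in F$,
comparison with \eqref{RF} yields $\gamma(X,Y)=\lambda(X,Y)$ and
$\beta(Y,Z)=-\mu(Z,Y)$; in particular, $\beta(F,\cdot)=0$ if $\I_2$ is
projectable. On a complement of $F$, with
$\mathrm{Ric}(Y,Z)=\tr[X\mapsto R(X,Y)Z]$, one has
\[
\mathrm{Ric}=-(n-1)\beta-\gamma,\qquad \tr R=\gamma_\beta+n\gamma.
\]
For $n>2$ these equations determine $\beta$ and $\gamma$, and give
\cite[(5.14), (5.15$'$), (5.15$''$)]{V}. They also give \cite[(5.21)]{V},
whose first term should carry a minus sign.
\end{remark}

\begin{remark}\label{four}
For $q=2$, the curvature condition of \cite[Theorem 5.1]{V} is
\begin{equation}\label{old}
R(X,Y)\pi X=\xi(X,Y)\pi X+\zeta(X,X)\pi Y,
\end{equation}
with $\xi$ a $2$-form and $\zeta$ symmetric, and that of
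\cite[Theorem 5.2]{V} is \eqref{old} with $\zeta=0$. The choice $Y=X$ shows
that a skew $\xi$ forces $\zeta=0$ in any case. Now the Levi-Civita
connection of the unit sphere $(S^4,g)$, foliated by points, has
$R=R_\beta$ with $\beta=-g$. Its structure $\I_1$ is integrable, although
$R(X,Y)X$ is not in general proportional to $X$. The printed conditions are
therefore not necessary.

If $\xi$ is allowed to be any bilinear form, \eqref{old} follows from
\eqref{curv}, and it implies $R(S,S)S\subset S$ because $\dim S=2$. With
this reading, \eqref{old} together with $T=\alpha\wedge\Id$ is one more
condition equivalent to those of Theorem~\ref{int}.
\end{remark}

\end{document}
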